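\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\var}{{\rm Var}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\title{The price of unbiasedness for Markov chains without couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study unbiased estimation of the steady-state mean of a Markov chain that is available only through a simulator. No coupling, minorization or transition density is supplied. For chains with $N$ states and mixing time at most $t\le\sqrt N$, we construct an unbiased estimator with expected running time $O(t)$. Its worst-case loss of efficiency relative to time-averaging is a factor of order $(\log^*N)^2$, and we prove that this order is optimal among all algorithms. We also find the exact constant. If the expected running time is $nt$, where $\ln n\ll\ln^{(L+1)}N\ll n$, the optimal factor tends to $(2L+1)^2$. In particular, the bias can be removed at asymptotically no cost once $n\gg\ln N$. On general state spaces, geometric ergodicity suffices for unbiased estimation at the square-root rate, up to a power of $\log^*$. However, no algorithm is unbiased with finite variance and finite expected running time for all uniformly ergodic chains.
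\end{abstract}

\noindent Keywords: unbiased estimator, Markov chain, steady-state, multilevel Monte Carlo, mixing time, lower bound

\section{Introduction}
Steady-state expectations of Markov chains are needed in queueing theory, Bayesian statistics and approximate counting, and are usually computed by simulation. Since the simulation does not start in equilibrium, its output is biased, and averaging independent replications does not reduce this bias. Unbiased estimators do not have this drawback. Their efficiency is measured by the work-normalized variance, which is the variance multiplied by the expected running time \citep{GW}. \citet{McL} and \citet{RG} turn a sequence of biased approximations into an unbiased estimator by randomizing a multilevel sum of the type used by \citet{Giles}. \citet{Vihola} treats more general randomizations.

Let $(X_i,i\ge0)$ be a Markov chain on a space $F$, started at a given point $X_0$ and generated by
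\begin{equation}\label{eq:rec}
X_{i+1}=g(X_i,U_i),
\end{equation}
where the $U_i$ are independent and uniform on $[0,1)$. We want to estimate the stationary mean $\mu$ of a function $f$ on $F$. Under standard conditions, the average of $f$ over $m$ steps has mean square error close to $\sigma^2/m$, where $\sigma^2$ is the asymptotic variance. The benchmark for the work-normalized variance of an unbiased estimator is therefore $\sigma^2$.

The efficient unbiased estimators of $\mu$ in the literature ask the user for a coupling or for similar structure. \citet{GR} assume either contraction on average or a minorization that can be simulated. \citet{JOA} and \citet{DJLV} need two chains that meet exactly, and \citet{PP} give sharp efficiency bounds when this coupling is contractive. \citet{K} assumes that two copies of \eqref{eq:rec} that share their last $i$ random numbers give values of $f$ with mean square difference at most $\nu(i)$, where $\sum_i\sqrt{\nu(i)/(i+1)}<\infty$. He obtains an unbiased estimator whose efficiency approaches that of a time average. The guarantees of these methods are governed by the speed of the coupling. A good coupling may be hard to find, and there are rapidly mixing chains for which every Markovian coupling is exponentially slow \citep{KR}. \citet{McL} considered debiasing the time averages themselves. As \citet[Section 2.1]{AJ} point out, their slow convergence tends to make either the cost or the variance large.

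This leaves two questions. Is a coupling needed, or is fast mixing enough? And how much efficiency must be given up for exact unbiasedness? This paper answers both questions for algorithms that access the chain only by evaluating $g$. Its contributions are the following.
\begin{enumerate}
\item Given bounds $N$ and $t$ on the number of states and on the mixing time, we construct an unbiased estimator from independent transitions of the chain. With an expected running time of order $t$, it loses a factor $O((\log^*N)^2)$ in efficiency. With an expected running time much larger than $t\ln N$, it asymptotically loses nothing.
\item We prove a lower bound for all algorithms that matches this construction, including the constant. As the time budget decreases, the optimal factor passes through plateaus at the odd squares $1,9,25,\dots$
\item On general state spaces we show that, for geometrically ergodic chains, an unbiased estimator that needs no knowledge of the chain attains the square-root rate up to a power of $\log^*$. We also show that no algorithm is unbiased with finite variance and finite expected running time for all chains that mix in one step. Thus, for algorithms that only evaluate $g$, the coupling assumption of \citet{K} cannot be replaced even by uniform ergodicity with known constants.
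\end{enumerate}

The closest results that use no coupling concern exact sampling. \citet{AGT}, \citet{LW} and \citet{PW} sample exactly from an unknown finite chain, but need time at least of order $N$. \citet{AGT} also show that exact sampling is impossible for the class of all countable chains. That obstruction does not apply to unbiased estimation \citep{GR}. \citet{GLMP} turn rapidly mixing chains into exact samplers by running an exponentially expensive correction with exponentially small probability. Our last correction term uses the same principle. Their method, however, computes the law of the approximate sampler exactly, which a simulator does not allow. We know of no earlier lower bound showing that unbiased steady-state estimation must be less efficient than time-averaging.

Section~\ref{se:conv} analyses time averages and states the main theorem. Section~\ref{se:unb} constructs the estimators, Section~\ref{se:sharp} presents the lower bounds, and Section~\ref{se:ex} gives examples. The proofs are collected in the appendix. Running time always means the number of evaluations of $g$, which we refer to as calls. We write $\exp^{(j)}$ and $\ln^{(j)}$ for the $j$-fold iterates of $\exp$ and $\ln$, and $\log^*x$ for the least $j\ge0$ such that $x\le\exp^{(j)}(1)$. The notation $x\ll y$ means $x/y\to0$. The total variation distance $\|\cdot\|$ is the supremum over events.

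\section{Conventional time-average estimators}\label{se:conv}
Subsection~\ref{sub:mix} states the mixing assumption and Subsection~\ref{sub:conv} derives its consequences for time averages. Subsection~\ref{sub:price} compares time averages with the best unbiased algorithm.

\subsection{The mixing assumption}\label{sub:mix}
Let $P$ be the transition kernel and let $t$ be a positive integer.
\begin{description}
\item[Assumption 1.] We have $|f|\le1$, and $\|P^t(x,\cdot)-P^t(x',\cdot)\|\le1/2$ for all $x,x'\in F$.
\end{description}
The second condition holds if $t$ is at least the usual mixing time at distance $1/4$. It concerns $P$ alone, and says nothing about two chains driven by common random numbers. It is standard that it implies the existence of a unique stationary distribution $\pi$, with
\begin{equation}\label{eq:beta}
\|P^i(x,\cdot)-\pi\|\le\beta_i:=2^{-\lfloor i/t\rfloor}
\end{equation}
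for $x\in F$ and $i\ge0$. Set $\mu:=\pi(f)$, let $c_i$ be the stationary autocovariance of $f$ at lag $i$, and set $\sigma^2:=c_0+2\sum_{i\ge1}c_i$. By \eqref{eq:beta}, $|c_i|\le2\beta_i$, and so $\sigma^2\le8t$.

\subsection{Convergence properties}\label{sub:conv}
We measure run lengths in units of $t$ steps. For integers $k\ge1$ and $0\le b\le k/2$, let
\[
f_{k,b}:=\frac1{(k-b)t}\sum_{i=bt+1}^{kt}f(X_i).
\]
Simulating $f_{k,b}$ takes $kt$ calls. Lemma~\ref{le:avg} bounds its bias and mean square error.
\begin{lemma}\label{le:avg}
Under Assumption 1,
\[
|E(f_{k,b})-\mu|\le\frac{8}{2^bk}\qquad\text{and}\qquad
\left|E((f_{k,b}-\mu)^2)-\frac{\sigma^2}{(k-b)t}\right|\le\frac{320}{k^2}.
\]
\end{lemma}
In particular, the running time of $f_{n,0}$ multiplied by its mean square error is $\sigma^2+O(t/n)$.

\subsection{The price of unbiasedness}\label{sub:price}
An \emph{algorithm} is given $F$, $X_0$, $f$ and any numerical parameters, but not $g$. It evaluates $g$ at points $(x,u)$ of its choice, stops after an almost surely finite number $W$ of calls, and outputs a real number $Z$. Its decisions and its output are Borel functions of the previous answers and of an auxiliary uniform random variable. It may thus restart or split trajectories, query states that it has never visited, compare states, and reuse or stratify the random numbers $u$. The estimators of \citet{K} are algorithms in this sense.

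Let $\mathcal C(N,t)$ be the class of all $(F,X_0,f,g)$ with $|F|\le N$ that satisfy Assumption 1. For an integer $n\ge2$, define the \emph{price of unbiasedness}
\begin{equation}\label{eq:price}
\mathcal R(N,t,n):=\inf\ \sup_{\mathcal C(N,t)}\ \frac{nt\,\var(Z)}{\sigma^2+t/\sqrt n},
\end{equation}
where the infimum is over all algorithms such that $E(Z)=\mu$ and $E(W)\le nt$ throughout $\mathcal C(N,t)$. The term $t/\sqrt n$ keeps the ratio meaningful when $\sigma^2$ is nearly zero. For large $n$, it is negligible if $\sigma^2$ is of order $t$, as is the case for the chains in our lower bound. Our main result is the following.

\begin{theorem}\label{th:main}
Assume that $t\le\sqrt N$.
\begin{enumerate}
\item[(i)] Fix an integer $L\ge0$. Let $n$ go to infinity, with $N$ and $t$ depending on $n$ in such a way that
\[
\ln n\ll\ln^{(L+1)}N\ll n.
\]
Then $\mathcal R(N,t,n)$ converges to $(2L+1)^2$.
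\item[(ii)] There is an absolute constant $c$ such that, if $n\ge c$ and $\ell:=\log^*N-\log^*n\ge c$, then
\[
\ell^2/c\le\mathcal R(N,t,n)\le c\,\ell^2.
\]
\end{enumerate}
\end{theorem}
The upper bounds follow from Theorem~\ref{th:upper} and the lower bounds from Theorem~\ref{th:lower}. Both of these theorems are non-asymptotic. The conditions $t\le\sqrt N$ and $\ln n\ll\ln^{(L+1)}N$ are used only for the lower bounds.

\section{Unbiased time-average estimators}\label{se:unb}
Subsection~\ref{sub:bias} gives an unbiased but expensive estimator of the bias of $f_{k,b}$. Subsection~\ref{sub:constr} combines it with a short sequence of time averages. Subsection~\ref{sub:obl} treats general state spaces.

\subsection{An estimator of the bias}\label{sub:bias}
Suppose that $F$ is finite. A \emph{coupled step} from a pair of distinct states $(x,x')$ is defined as follows. Simulate $16N$ independent samples from $P^t(x,\cdot)$ and $16N$ from $P^t(x',\cdot)$, and draw the new pair from a maximal coupling of the two empirical distributions. This takes $32Nt$ calls and needs no information on $P$. Couplings of empirical distributions are familiar from coupled particle filters (see \citealp{JY}).

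Let $1\le b\le k/2$. Draw $I$ uniformly from $\{1,\dots,(k-b)t\}$ and simulate $(Y_0,Y'_0):=(X_I,X_{I+t})$. Generate $(Y_j,Y'_j)$, $j\ge1$, by coupled steps until the first $\tau\ge0$ with $Y_\tau=Y'_\tau$. Set
\[
B_{k,b}:=\sum_{j=b}^{\tau-1}\big(f(Y'_j)-f(Y_j)\big),
\]
an empty sum being $0$. This is the correction term of \citet{GR} and \citet{JOA}, applied to the above coupling.

\begin{lemma}\label{le:bias}
On $\mathcal C(N,t)$, we have $E(B_{k,b})=\mu-E(f_{k,b})$ and $E(B_{k,b}^2)\le112(3/4)^b$, and the expected running time of $B_{k,b}$ is at most $(k+128N)t$. For any finite irreducible aperiodic chain and arbitrary positive integers $N$ and $t$, the first identity still holds, and the second moment and expected running time are finite.
\end{lemma}

\subsection{Construction of $\hat f$}\label{sub:constr}
Fix integers $r\ge2$, $b\ge1$ and $L\ge0$, and a number $q\in(0,1]$. Set $k:=rb$ and
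\[
b_0:=b,\qquad b_{l+1}:=2^{b_l}b_l,\qquad k_l:=rb_l.
\]
We use the following independent random variables.
\begin{enumerate}
\item $Z_0$ is a copy of $f_{k,b}$.
\item For $1\le l\le L$, $Z_l$ is a copy of $f_{k_l,b_l}$ minus the average of $k_l/k_{l-1}$ copies of $f_{k_{l-1},b_{l-1}}$. All these copies are independent.
\item $Z_{L+1}$ is a copy of $B_{k_L,b_L}$.
\item For $1\le l\le L+1$, $Q_l$ is a Bernoulli variable with mean $p_l$, where $p_l:=qk/k_l$ for $l\le L$ and $p_{L+1}:=1/(k_L+128N)$.
\end{enumerate}
The estimator is
\begin{equation}\label{eq:hat}
\hat f:=Z_0+\sum_{l=1}^{L+1}\frac{Q_lZ_l}{p_l},
\end{equation}
where $Z_l$ is simulated only if $Q_l=1$. Let $\hat T$ be its expected running time.

The variable $Z_l$ compares one long run with many short runs of the same total length. Its cost is $2k_lt$ and its variance is about $2\sigma^2/(k_lt)$, whatever the ratio $k_l/k_{l-1}$. This ratio is limited only by the bias of the short runs, which is exponentially small. The run lengths can therefore grow like a tower of exponentials, and very few levels are needed before $B_{k_L,b_L}$ is small enough to be sampled rarely.

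\begin{theorem}\label{th:upper}
On $\mathcal C(N,t)$, we have $E(\hat f)=\mu$ and $\hat T\le(1+2Lq)kt+t$. If
\begin{equation}\label{eq:cond}
b\ge22\ln k\qquad\text{and}\qquad N\le\exp^{(L+1)}(b/22),
\end{equation}
then
\begin{equation}\label{eq:var}
kt\,\var(\hat f)\le\left(1+\frac{2L}q\right)\left(\frac r{r-1}\sigma^2+\frac{15000\,t}k\right).
\end{equation}
Moreover, for any finite irreducible aperiodic chain and any values of the parameters, $\hat f$ is unbiased and square-integrable, and $\hat T$ is finite.
\end{theorem}
With $q=1$ and $r$ and $k$ large, the bound on $\hat T\var(\hat f)$ is close to $(2L+1)^2\sigma^2$. With $L\ge1$ and $q=1/L$, the expected running time is at most $(3k+1)t$, however large $N$ is. The last assertion shows that wrong guesses for $t$ or $N$ affect only the efficiency. The numerical constants have not been optimized.

\subsection{Oblivious parameters on general state spaces}\label{sub:obl}
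In this subsection $F$ is arbitrary and $f$ may be unbounded.
\begin{description}
\item[Assumption 2.] There are a real number $\mu$ and positive constants $c$ and $\xi$ such that $|E(f(X_i))-\mu|\le ce^{-\xi i}$ and $\var(\sum_{j=i+1}^{2i}f(X_j))\le ci$ for $i\ge1$.
\end{description}
Assumption 2 follows from Assumption 1. It is also a standard consequence of geometric ergodicity when $f^2$ is dominated by a finite drift function.

Take $t=1$ in the definition of $f_{k,b}$. Set $b_0:=16$, $b_{l+1}:=2^{\lceil\sqrt{b_l}\rceil}b_l$ and $k_l:=2b_l$. Let $Z_0$ be a copy of $f_{k_0,b_0}$, and define $Z_l$ for all $l\ge1$ as in item 2 above. Given probabilities $p_l$, set $\hat f_\infty:=Z_0+\sum_{l\ge1}Q_lZ_l/p_l$. The choices of $p_l$ in Theorem~\ref{th:general} do not depend on $c$ or $\xi$.

\begin{theorem}\label{th:general}
Suppose that Assumption 2 holds, and let $\delta\in(0,1]$. In both cases below, $\hat f_\infty$ is computed in almost surely finite time, is integrable, and has mean $\mu$.
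\begin{enumerate}
\item[(i)] If $p_l=l^{1+\delta}/b_l$, then $\hat f_\infty$ has finite variance, and the total running time of $m$ independent copies is $O_P(m(\log^*m)^{2+\delta})$.
\item[(ii)] If $p_l=l^{-1-\delta}/b_l$, then $\hat f_\infty$ has finite expected running time, and the squared error of the average of $m$ independent copies is $O_P((\log^*m)^{2+\delta}/m)$.
\end{enumerate}
\end{theorem}
In case (i), the usual confidence intervals from independent replications are asymptotically valid. Theorem~\ref{th:imp} below shows that one cannot have both finite variance and finite expected running time.

\section{Sharpness of bounds}\label{se:sharp}
Subsection~\ref{sub:coin} gives a lower bound for a problem about coins. Subsection~\ref{sub:finite} transfers it to finite chains, and Subsection~\ref{sub:imp} to general state spaces.

\subsection{A coin problem}\label{sub:coin}
Let $L\ge0$ and $\kappa\ge8$ be integers, and let $1/\gamma$ be an integer with $1/\gamma\ge\kappa$. Set $a_j:=\gamma^{(j+1)^2}$ for $j\ge0$, and
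\begin{equation}\label{eq:scales}
D_0:=0,\qquad\epsilon_l:=a_{D_l},\qquad D_{l+1}:=\epsilon_l^{-4(\kappa+D_l)},\qquad M:=D_{L+1}.
\end{equation}
For $\theta\in\Theta:=\prod_{l=0}^L[-\epsilon_l,\epsilon_l]$ and $1\le d\le\infty$, let
\[
m_d(\theta):=\sum_{l=0}^L\theta_l\one\{d>D_l\}.
\]
Note that $|m_d(\theta)|\le2\gamma$. One should think of $m_d$ as the mean of $f$ after $d$ steps. It changes slightly after each of the times $D_l$, and its limit is $m_\infty$.

A \emph{coin algorithm} does not know $\theta$. At its $i$-th toss, it uses the previous outcomes and auxiliary randomness to choose a depth $d_i\in\{1,\dots,i\}$ and an offset $o_i\in[-\gamma,\gamma]$. It then observes $y_i\in\{-1,1\}$, which has conditional mean $m_{d_i}(\theta)+o_i$. It stops after $W$ tosses and outputs $Z$.

\begin{lemma}\label{le:coin}
There is a function $\delta(\kappa)$, which depends on $\kappa$ only and goes to $0$ as $\kappa\to\infty$, with the following property. Suppose that a coin algorithm with bounded output satisfies
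\[
E_\theta(W)\le w,\qquad E_\theta(Z^2)\le V,\qquad|E_\theta(Z)-m_\infty(\theta)|\le1/M
\]
for all $\theta\in\Theta$, where $w\ge1$. Then $wV\ge(1-\delta(\kappa))(2L+1)^2$.
\end{lemma}
The constant has a simple explanation. Let $l\ge1$. Runs with at most $D_l$ tosses cannot see $\theta_l$, and runs with more than $D_{l+1}$ tosses are too rare to account for it. The runs in between must therefore estimate $\theta_l$. They must do so without counting $\theta_0,\dots,\theta_{l-1}$ a second time, so they have to estimate a difference of two means. Each such range adds $2$ to $\sqrt{wV}$, and the shortest runs add $1$. The proof uses score martingales, as in the sequential Cram\'er--Rao inequality of \citet{Wol}, together with the classical device of averaging over a prior.

\subsection{Finite state spaces}\label{sub:finite}
A chain that counts its own steps does not mix. To reproduce the coin problem with a chain that does, we store the future means in a shift register. Noise added at each move makes the register forget its past, but does not change the means. The register is then hidden behind random state labels, and $g$ is a randomly ordered table. This leads to Theorem~\ref{th:lower}.

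\begin{theorem}\label{th:lower}
For each $\eta\in(0,1)$ there is a constant $A$ with the following property. For all integers $n\ge2$, $t\ge1$ and $L\ge0$, there are a number $v\ge\eta^2t$, a triple $(F,X_0,f)$ with $|F|\le t\exp^{(L)}(n^A)$, and a finite nonempty set $\mathcal G$ of maps $g$ such that:
\begin{enumerate}
\item[(i)] For each $g\in\mathcal G$, Assumption 1 holds and $\sigma^2\le(1+\eta)v$. If $t=1$, then $\|P(x,\cdot)-P(x',\cdot)\|\le1/n$ for all $x,x'\in F$.
\item[(ii)] Any algorithm such that $E(Z)=\mu$ and $E(W)\le nt$ for all $g\in\mathcal G$ satisfies
\[
\max_{g\in\mathcal G}\,nt\,\var(Z)\ge(1-\eta)^3(2L+1)^2v.
\]
\end{enumerate}
\end{theorem}

\subsection{General state spaces}\label{sub:imp}
Letting $L$ go to infinity in Theorem~\ref{th:lower} rules out bounds on cost and variance that are uniform over all chains. Theorem~\ref{th:imp} is stronger, because it allows the cost and the variance to depend on the chain in an arbitrary way.

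\begin{theorem}\label{th:imp}
There are a compact metric space $F$, a point $X_0\in F$ and a continuous function $f:F\to[-1,1]$ with the following property. No algorithm satisfies
\[
E(Z)=\mu,\qquad E(Z^2)<\infty\qquad\text{and}\qquad E(W)<\infty
\]
for every Borel map $g$ for which Assumption 1 holds with $t=1$.
\end{theorem}

\section{Examples}\label{se:ex}
\subsection{Rapidly mixing combinatorial chains}
Suppose that the states are strings of $d$ bits, that $|f|\le1$, and that a bound $t$ on the mixing time is known that is polynomial in $d$. Then $N=2^d$. Theorem~\ref{th:upper} with $L=0$ and $r=d$ gives an unbiased estimator with expected running time $O(d^2t)$ and work-normalized variance at most $(1+O(1/d))\sigma^2+O(t/d^2)$. With more levels, a budget of $nt$ calls gives a factor of at most $9+o(1)$ in \eqref{eq:price} if $n\gg\ln d$, and at most $25+o(1)$ if $n\gg\ln\ln d$. A budget of $O(t)$ calls gives a factor $O((\log^*d)^2)$.

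It does not matter how the bound $t$ was proved. In particular, these statements apply to the Jerrum--Sinclair chain on matchings for the graphs of \citet{KR}, where all Markovian couplings take exponential time.

\subsection{Slow couplings}
Suppose that Assumption 1 holds on a general space. Suppose also that we can simulate, at cost $2t$, a coupling of $P^t(x,\cdot)$ and $P^t(x',\cdot)$ that succeeds with probability at least $\varepsilon$. When the coupling comes from a minorization, $\varepsilon$ is often exponentially small in the dimension.

Use this coupling as the coupled step in Subsection~\ref{sub:bias}, and set $p_{L+1}=1/(k_L+2/\varepsilon)$. The proof of Lemma~\ref{le:bias} now gives $E(Z_{L+1}^2)\le8\varepsilon^{-2}e^{-\varepsilon b_L}$ and an expected running time of at most $t/p_{L+1}$. If $\varepsilon b_L\ge3\ln(k_L/\varepsilon)$, then $E(Z_{L+1}^2)/p_{L+1}\le24/k^2$. The proof of Theorem~\ref{th:upper} then yields the same bounds on $\hat T$ and $\var(\hat f)$. For fixed $r$, it suffices to take $L=\log^*(1/\varepsilon)+O(1)$. A poor coupling therefore costs only a factor of order $(\log^*(1/\varepsilon))^2$.

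\section{Conclusion}
For finite chains, a simulator and a bound on the mixing time suffice for efficient unbiased estimation. The optimal loss of efficiency is of order $(\log^*N)^2$ for runs of a bounded number of mixing times, and it decreases through the odd squares to $1$ as the runs get longer. On general state spaces the loss can be kept to a power of $\log^*$, but finite variance and finite expected running time together require more than a simulator and uniform ergodicity.

The upper bounds concern expected work. The rare runs at high levels are very long, which matters when the criterion is parallel completion time \citep{WBG}. The lower bounds do not cover algorithms that can evaluate transition densities, and the chains used to prove them are not required to be reversible or irreducible. We have not determined the price in the transition ranges between two plateaus, nor the optimal price when no bound on the mixing time is known.

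\appendix
\section{Proof of Lemma~\ref{le:avg}}
Set $\bar f:=f-\mu$ and $m:=(k-b)t\ge kt/2$. By \eqref{eq:beta}, $|P^i\bar f|\le2\beta_i$. Also,
\[
\sum_{i\ge bt}\beta_i=2t\,2^{-b}\qquad\text{and}\qquad\sum_{i\ge0}i\beta_i\le4t^2.
\]
Hence the absolute bias is at most $4t2^{-b}/m\le8/(2^bk)$.

For $i\le j$, the function $\bar fP^{j-i}\bar f$ is bounded in absolute value by $4\beta_{j-i}$ and has mean $c_{j-i}$ under $\pi$. Therefore
\[
|E(\bar f(X_i)\bar f(X_j))-c_{j-i}|\le8\beta_i\beta_{j-i}.
\]
Summed over all ordered pairs $(i,j)$ in the averaging window, these errors amount to at most $16(2t)^2=64t^2$. The sum of $c_{|j-i|}$ over the same pairs differs from $m\sigma^2$ by at most $2\sum_ii|c_i|\le16t^2$. As $80t^2/m^2\le320/k^2$, the second bound follows.\qed

\section{Proof of Lemma~\ref{le:bias}}
The expectation of an empirical distribution is the distribution that was sampled. A coupled step from $(x,x')$ therefore has marginals $P^t(x,\cdot)$ and $P^t(x',\cdot)$. If $\hat\rho$ is the empirical distribution of $16N$ samples from a distribution $\rho$ on at most $N$ points, then
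\[
E\|\hat\rho-\rho\|\le\frac12\sum_x\sqrt{\frac{\rho(x)}{16N}}\le\frac18.
\]
By the triangle inequality, a coupled step produces distinct states with probability at most $1/2+2/8=3/4$. Hence $\Pr(\tau>j)\le(3/4)^j$ and $E(\tau)\le4$. As $I+t\le kt$, the bound on the running time follows. Since $|B_{k,b}|\le2(\tau-b)^+$,
\[
E(B_{k,b}^2)\le4\sum_{i\ge0}(2i+1)\Pr(\tau>b+i)\le112(3/4)^b.
\]

For the analysis, let the two chains move together according to $P^t$ after time $\tau$. Given $I$, the variables $Y_j$ and $Y'_j$ are distributed as $X_{I+jt}$ and $X_{I+(j+1)t}$. We have $B_{k,b}=\sum_{j\ge b}(f(Y'_j)-f(Y_j))$, and the sum can be exchanged with the expectation because $E(\tau)<\infty$. The resulting series telescopes to $\mu-E(f(X_{I+bt}))=\mu-E(f_{k,b})$.

Now consider any finite irreducible aperiodic chain, with arbitrary $N$ and $t$. If $P^t(x,y)>0$ and $P^t(x',y')>0$, then with positive probability all samples from $x$ equal $y$ and all samples from $x'$ equal $y'$. The coupled step then moves to $(y,y')$. Since some power of $P^t$ has only positive entries, the diagonal is accessible from every pair. There are finitely many pairs, so $\tau$ has a geometric tail. This gives the finiteness claims, and the telescoping argument is unchanged.\qed

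\section{Proof of Theorem~\ref{th:upper}}
Let $\mu_l:=E(f_{k_l,b_l})$. We have $E(Z_0)=\mu_0$, $E(Z_l)=\mu_l-\mu_{l-1}$ for $1\le l\le L$, and $E(Z_{L+1})=\mu-\mu_L$. Hence $E(\hat f)=\mu$. Each level $l\in\{1,\dots,L\}$ contributes $2k_ltp_l=2qkt$ to $\hat T$, and level $L+1$ contributes at most $t$. This gives the bound on $\hat T$. The last assertion of the theorem follows in the same way from the last assertion of Lemma~\ref{le:bias}.

We now prove \eqref{eq:var}. Set
\[
v:=\frac r{r-1}\frac{\sigma^2}t+\frac{320}k.
\]
By Lemma~\ref{le:avg}, $\var(f_{k_l,b_l})\le v/k_l$ and $|\mu_l-\mu|\le8/k_{l+1}$. For $1\le l\le L$, it follows that $\var(Z_l)\le2v/k_l$ and $|E(Z_l)|\le16/k_l$. Thus
\[
\frac{E(Z_l^2)}{p_l}\le\frac1{qk}\left(2v+\frac{256}k\right).
\]

The first condition in \eqref{eq:cond} and the inequality $k\ge2b$ imply that $b\ge22$. Hence $b_{l+1}/22\ge\exp(b_l/22)$ for all $l$, and the second condition gives $b_L\ge22\ln N$. As $x/\ln(rx)$ is increasing for $x\ge b$, the first condition also gives $b_L\ge22\ln k_L$. Therefore $b_L\ge11\ln(Nk_L)$, and so $(3/4)^{b_L}\le(Nk_L)^{-3}$. By Lemma~\ref{le:bias},
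\[
\frac{E(Z_{L+1}^2)}{p_{L+1}}\le\frac{112\cdot129\,Nk_L}{(Nk_L)^3}\le\frac{14448}{k^2}.
\]
The terms of \eqref{eq:hat} are independent, and $\var(Q_lZ_l/p_l)\le E(Z_l^2)/p_l$. Consequently,
\[
k\var(\hat f)\le v+\frac Lq\left(2v+\frac{256}k\right)+\frac{14448}k\le\left(1+\frac{2L}q\right)\left(v+\frac{14448}k\right).
\]
Multiplying by $t$ yields \eqref{eq:var}.\qed

\section{Proof of Theorem~\ref{th:general}}
We have $b_{l+1}\ge16b_l$. Moreover, $x_l:=\sqrt{b_l}/4$ satisfies $x_0=1$ and $x_{l+1}\ge4^{x_l}x_l\ge e^{x_l}$, so that $b_l\ge\exp^{(l)}(1)$.

For $l\ge1$, simulating $Z_l$ takes $4b_l$ calls. Assumption 2 gives $\var(Z_l)\le2c/b_l$ and $|E(Z_l)|\le2ce^{-\xi b_{l-1}}$. The sequence $b_le^{-2\xi b_{l-1}}$ is bounded, so $E(Z_l^2)\le c'/b_l$ for some constant $c'$. Hence $\sum_lE|Z_l|<\infty$, and $\hat f_\infty$ is integrable with mean $\lim_lE(f_{k_l,b_l})=\mu$. In both cases $p_l\le1$ and $\sum_lp_l<\infty$, so only finitely many $Q_l$ equal $1$. They can be generated in finite time by first drawing the largest such index. In case (i), $\sum_lE(Z_l^2)/p_l$ is finite, and so is the variance. In case (ii), $\sum_lb_lp_l$ is finite, and so is the expected running time.

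Let $\ell:=\log^*m+1$, so that $b_\ell\ge e^m$. The probability that at least one of $m$ copies uses a level above $\ell$ is at most $m\sum_{l>\ell}l^2/b_l=O(m\ell^2e^{-m})$, which goes to $0$. It therefore suffices to consider the estimator truncated after level $\ell$. In case (i), its expected running time is $O(\ell^{2+\delta})$. In case (ii), its variance is $O(\ell^{2+\delta})$ and its absolute bias is at most $ce^{-\xi b_\ell}=o(1/m)$. Markov's inequality gives both claims.\qed

\section{Proof of Lemma~\ref{le:coin}}
In this proof, $E$ and $\Pr$ without a subscript include an average over $\theta$ uniformly distributed on $\Theta$. Set $x:=\sqrt{wV}$.

\paragraph{Scores.} For $i\le W$, let $\bar y_i:=m_{d_i}(\theta)+o_i$ and $\psi_i:=y_i/(1+y_i\bar y_i)$. Set $\psi_i:=0$ for $i>W$. As $|\bar y_i|\le3\gamma<1/2$, we have $|\psi_i|\le2$. Given $\theta$, the auxiliary randomness and the previous outcomes, $\psi_i$ has mean $0$ and second moment $\one\{i\le W\}/(1-\bar y_i^2)$. For $0\le j\le L$, define the martingale
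\[
S^j_T:=\sum_{i=1}^T\one\{d_i>D_j\}\psi_i.
\]

\paragraph{Choice of cut points.} Let $0\le l\le L$. By \eqref{eq:scales} and comparison with an integral,
\[
\sum_{T=\epsilon_l^{-4}}^{D_{l+1}}\frac1{T\ln T}\ge\ln(\kappa+D_l).
\]
Since $\sum_T\Pr(W>T)\le w$, there is an integer $T_l\in[\epsilon_l^{-4},D_{l+1}]$ such that
\begin{equation}\label{eq:cut}
T_l\ln(T_l)\Pr(W>T_l)\le\frac w{\ln(\kappa+D_l)}.
\end{equation}
Note that $D_l<T_l\le D_{l+1}$. We claim that, for $0\le j\le l\le L$,
\begin{equation}\label{eq:claim}
|E(ZS^j_{T_l})-1|\le\delta_l(1+x),\qquad\text{where}\quad\delta_l:=2\epsilon_l+\frac5{\sqrt{\ln(\kappa+D_l)}}.
\end{equation}
To prove this, write $T=T_l$ and treat the events $\{W\le T\}$ and $\{W>T\}$ separately.

\paragraph{Short runs.} Let $\phi(\theta):=E_\theta(Z\one\{W\le T\})$. By the Cauchy--Schwarz and Markov inequalities,
\begin{equation}\label{eq:phi}
|\phi(\theta)-m_\infty(\theta)|\le\frac1M+\sqrt{\frac{wV}T}\le\epsilon_l^2(1+x)
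\end{equation}
for all $\theta\in\Theta$. Given the auxiliary randomness, a sequence of outcomes has probability $\prod_i(1+y_i\bar y_i)/2$. The logarithmic derivative of this product with respect to $\theta_j$ is $\sum_i\one\{d_i>D_j\}\psi_i$. Only sequences of length at most $T$ contribute to $\phi$, and $Z$ is bounded, so we may differentiate under the expectation:
\[
\frac{\partial\phi}{\partial\theta_j}(\theta)=E_\theta(ZS^j_T\one\{W\le T\}).
\]
The average of the left-hand side over $\theta_j\in[-\epsilon_j,\epsilon_j]$ is the increment of $\phi$ over this interval divided by $2\epsilon_j$. The corresponding increment of $m_\infty$ is $2\epsilon_j$. As $\epsilon_j\ge\epsilon_l$, \eqref{eq:phi} gives
\begin{equation}\label{eq:short}
|E(ZS^j_T\one\{W\le T\})-1|\le\epsilon_l(1+x).
\end{equation}

\paragraph{Long runs.} Azuma's inequality gives $\Pr(|S^j_T|>u)\le2e^{-u^2/(8T)}$. Taking $u^2=24T\ln T$, and using $|S^j_T|\le2T$ and \eqref{eq:cut}, we obtain
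\[
E((S^j_T)^2\one\{W>T\})\le24T\ln(T)\Pr(W>T)+\frac8T\le w\left(\frac{24}{\ln(\kappa+D_l)}+8\epsilon_l^4\right).
\]
By the Cauchy--Schwarz inequality,
\[
|E(ZS^j_T\one\{W>T\})|\le x\left(\frac5{\sqrt{\ln(\kappa+D_l)}}+\epsilon_l\right).
\]
Together with \eqref{eq:short}, this proves \eqref{eq:claim}.

\paragraph{Combining the scales.} Set
\[
S:=2\sum_{l=0}^LS^l_{T_l}-S^0_{T_L}.
\]
Let $T_{l-1}<i\le T_l$, with $T_{-1}:=0$. The variable $\psi_i$ does not occur in $S^j_{T_j}$ for $j<l$, because $i>T_j$. Nor does it occur for $j>l$, because $d_i\le i\le D_{l+1}\le D_j$. Its coefficient in $S$ is therefore $2\cdot\one\{d_i>D_l\}-1$, which equals $\pm1$ and is determined before the $i$-th toss. By orthogonality of martingale increments,
\[
E(S^2)\le\frac w{1-9/\kappa^2}.
\]
We have $\sum_l\epsilon_l\le2/\kappa$ and $\ln(\kappa+D_{l+1})\ge4\ln(\kappa+D_l)$. Hence $\sum_l\delta_l\le\bar\delta:=4/\kappa+10/\sqrt{\ln\kappa}$. By \eqref{eq:claim} and the Cauchy--Schwarz inequality,
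\[
2L+1-3\bar\delta(1+x)\le E(ZS)\le x(1-9/\kappa^2)^{-1/2}.
\]
It follows that
\[
x\ge(2L+1)\frac{1-3\bar\delta}{(1-9/\kappa^2)^{-1/2}+3\bar\delta}.
\]
The fraction depends only on $\kappa$ and goes to $1$ as $\kappa\to\infty$.\qed

\section{Proof of Theorem~\ref{th:lower}}
Let $\kappa\ge8$ be a sufficiently large integer that depends only on $\eta$. Use the notation of Subsection~\ref{sub:coin} with $\gamma:=1/(\kappa n)$, and set
\[
D:=D_L,\qquad K:=M^4,\qquad\Delta:=K^{-8},\qquad s:=\lceil\eta t\rceil,\qquad v:=s^2/t.
\]
Then $v\ge\eta^2t$. As $M$ is a power of $1/\gamma$ and $M\ge1/a_D$, the numbers $a_0,\dots,a_D$ are multiples of $\Delta$. Let $\Theta_\Delta$ be the set of points of $\Theta$ whose coordinates are multiples of $\Delta$.

\subsection{Construction of the chains}
Let $H$ be the set of vectors $z\in(\Delta\mathbb Z)^D$ with $|z_j|\le2a_j$ for $1\le j\le D$. We set $z_j:=0$ for $j>D$. If $D=0$, then $H$ consists of the zero vector. Fix $\theta\in\Theta_\Delta$, and define $z^\theta$ by
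\[
z^\theta_j:=m_j(\theta)-m_\infty(\theta),\qquad j\ge1.
\]
This vanishes for $j>D$, and $|z^\theta_j|\le\sum_{i\ge j}a_i\le2a_j$. Thus $z^\theta\in H$.

A \emph{move} from $z\in H$ produces a pair $(y',z')$ as follows. The variable $y'\in\{-1,1\}$ has mean $m_\infty(\theta)+z_1$, which lies in $[-3\gamma,3\gamma]$. For $1\le j\le D$,
\begin{equation}\label{eq:move}
z'_j:=z_{j+1}+\zeta_j,
\end{equation}
where $\zeta_j$ is uniform on $\Delta\mathbb Z\cap[-a_j,a_j]$. The variables $y',\zeta_1,\dots,\zeta_D$ are independent. Since $2a_{j+1}\le a_j$, we have $z'\in H$. The total variation distance between the laws of the moves from any two points of $H$ is at most
\begin{equation}\label{eq:overlap}
2a_1+\sum_{j\ge1}\frac{2a_{j+1}}{a_j}=2\gamma^4+2\sum_{j\ge1}\gamma^{2j+3}\le\gamma.
\end{equation}
After $d$ moves from $z^\theta$, the vector has coordinates $z^\theta_{j+d}+\tilde z_j$. Here the \emph{noise} $\tilde z\in H$ is obtained by running \eqref{eq:move} from the zero vector with the same $\zeta$'s. It is centered and does not involve $\theta$. The next move produces a variable $y'$ with conditional mean
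\begin{equation}\label{eq:depth}
m_{d+1}(\theta)+\tilde z_1,\qquad\text{where }|\tilde z_1|\le2a_1\le\gamma.
\end{equation}

We now hide the vectors. Let $N_0:=2K^4+|H|K^{18}$, and let $\iota$ be an injection from $H\times\{1,\dots,K^{11}\}$ to $\{1,\dots,N_0\}$. A \emph{label} is an element of $\{0,\dots,N_0\}$. The label $\iota(z,j)$ \emph{carries} $z$, and every label outside the range of $\iota$ carries $z^\theta$. Set
\[
F:=\{0,\dots,N_0\}\times\{-1,1\}\times\{0,\dots,s\},\qquad X_0:=(0,1,0),\qquad f(\lambda,y,h):=y\one\{h>0\}.
\]
The kernel $P=P_{\theta,\iota}$ acts on $(\lambda,y,h)$ as follows. With probability $1-1/t$, the next state is $(\lambda,y,(h-1)^+)$. With probability $1/t$ there is a \emph{tick}. In that case we draw a move $(y',z')$ from the vector carried by $\lambda$, and an independent uniform index $j\in\{1,\dots,K^{11}\}$. The next state is $(\iota(z',j),y',s)$.

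There are finitely many such kernels, and their entries are rational. Let $\Gamma\ge K^5t^2$ be a common denominator. For each $x\in F$, choose a list of length $\Gamma$ in which each state $x'$ appears $\Gamma P(x,x')$ times. Let $g(x,u)$ be entry number $\lfloor\Gamma u\rfloor+1$ of this list. Define $\mathcal G$ as the set of maps obtained from all choices of $\theta\in\Theta_\Delta$, of $\iota$ and of the lists. The triple $(F,X_0,f)$ does not depend on these choices.

It remains to count the states. We have $|H|\le K^{8D}$, and so $|F|\le4t(N_0+1)\le tM^{32D+80}$. If $L=0$, this equals $tD_1^{80}$. For $l\ge1$,
\[
\ln D_{l+1}=4(\kappa+D_l)(D_l+1)^2\ln(1/\gamma)\le32D_l^3\ln(1/\gamma)\le D_l^4,
\]
which implies that $D_{l+1}^6\le\exp(D_l^6)$. For $L\ge1$, it follows that $M^{32D+80}\le\exp(D_L^6)\le\exp^{(L)}(D_1^6)$. Since $D_1=(\kappa n)^{4\kappa}$ and $n\ge2$, in all cases $|F|\le t\exp^{(L)}(n^A)$ with $A:=320\kappa(1+\log_2\kappa)$.

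\subsection{Proof of (i)}
Couple two copies of the chain so that they have the same tick times. By \eqref{eq:overlap}, they can be made to coalesce at each tick with probability at least $1-\gamma$. Hence
\[
\|P^t(x,\cdot)-P^t(x',\cdot)\|\le\left(1-\frac{1-\gamma}t\right)^t\le e^{-7/8}<\frac12.
\]
For $t=1$, the middle expression is $\gamma\le1/n$.

Consider the stationary chain, and let $h_0$ be its third coordinate at time $0$. The covariance $c_i$ is at most the expected product of the values of $f$ at times $0$ and $i$. If there is no tick at steps $1,\dots,i$, this product equals $\one\{h_0>i\}$, and $\Pr(h_0>i)\le(s-i)^+/t$. Otherwise, condition on the tick times and on the path before the last tick. The conditional mean of the product is then at most $3\gamma$. As also $c_i\le2\beta_i$,
\[
c_i\le\frac{(s-i)^+}t+\min(3\gamma,2\beta_i)\le\frac{(s-i)^+}t+\sqrt{6\gamma\beta_i}.
\]
Summing gives $\sigma^2\le s^2/t+17t\sqrt\gamma$. This is at most $(1+\eta)v$ if $17/\sqrt\kappa\le\eta^3$.

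\subsection{Proof of (ii)}
Start the chain at $X_0$ and condition on the tick times. By \eqref{eq:depth}, the variable $y'$ produced at the $d$-th tick has mean $m_d(\theta)$. The third coordinate is positive exactly when one of the last $s$ steps was a tick. Letting time go to infinity shows that
\begin{equation}\label{eq:alpha}
\mu=\alpha\,m_\infty(\theta),\qquad\text{where}\quad\alpha:=1-(1-1/t)^s\ge\frac st\left(1-\frac{s-1}t\right)\ge(1-\eta)\frac st.
\end{equation}

Consider an algorithm as in (ii), and let $V:=\max_{g\in\mathcal G}E(Z^2)/\alpha^2$. We will show that
\begin{equation}\label{eq:goal}
(n+\gamma^2)(V+\gamma^2)\ge(1-\delta(\kappa))(2L+1)^2.
\end{equation}
We may assume that $nV\le(2L+1)^2$, and hence that $nV\le M$. Stop the algorithm if it attempts more than $Kt$ calls, and replace its output by
\[
Z':=\alpha^{-1}Z\,\one\{W\le Kt,\ |Z|\le\alpha K\}.
\]
For each $g\in\mathcal G$, we have $|Z'|\le K$, $E(Z'^2)\le V$ and
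\begin{equation}\label{eq:trunc}
|E(Z')-\mu/\alpha|\le\sqrt{nV/K}+V/K\le2M^{-3/2}.
\end{equation}

Now let $\theta$ be any point of $\Theta$, and let $\bar\theta\in\Theta_\Delta$ be obtained by rounding its coordinates toward zero. We run the truncated algorithm in four experiments, and bound the total variation distance between consecutive laws of the pair (number of calls, output). The comparisons use the standard technique of revealing a random object only when it is queried.

\paragraph{Experiment 1.} The map $g\in\mathcal G$ has parameter $\bar\theta$. The injection $\iota$ is uniformly random and, given $\iota$, the lists are in independent uniformly random orders.

\paragraph{Experiment 2.} When an entry of the list of $x$ is read for the first time, it is generated as a fresh sample from $P_{\bar\theta,\iota}(x,\cdot)$ and stored. This replaces sampling without replacement by sampling with replacement. The law changes by at most $Kt/\Gamma$ per call, and so by at most $(Kt)^2/\Gamma\le K^{-3}$ in total.

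Each call now generates a new tick with conditional probability at most $1/t$, so the expected number of ticks is at most $K$. From this experiment on, we abort with output $0$, without making the move, when tick number $K^4+1$ occurs. By Markov's inequality, this changes the law by at most $K^{-3}$.

\paragraph{Experiment 3.} We no longer use $\iota$. Instead we maintain a set $\Lambda$ of labels, initially empty, and attach a vector to each of them. At a tick from a label $\lambda$, we proceed as follows.
\begin{enumerate}
\item[(a)] If $\lambda\notin\Lambda$, add it to $\Lambda$ with the vector $z^{\bar\theta}$.
\item[(b)] Draw a move $(y',z')$ from the vector of $\lambda$. Draw the new label uniformly from $\{1,\dots,N_0\}\setminus\Lambda$, and add it to $\Lambda$ with the vector $z'$.
\end{enumerate}
Keep the same set $\Lambda$ in Experiment 2, namely the labels from which a tick has started or at which one has ended. Say that Experiment 2 \emph{fails} when an index $j$ is drawn for the second time, or when a label added under (a) lies in the range of $\iota$.

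Condition on the history, including the moves and indices, and on the absence of a failure so far. Then $\iota$ is uniform among the injections that take the values already revealed and avoid the labels added under (a). Its value at a new argument is therefore uniform on $\{1,\dots,N_0\}\setminus\Lambda$. Hence the two experiments can be coupled so that they agree until the first failure.

There are at most $K^4$ moves, so $|\Lambda|\le2K^4$. An index is repeated with probability at most $K^8/K^{11}$. Each label added under (a) lies in the range of $\iota$ with conditional probability at most $|H|K^{11}/(N_0-2K^4)=K^{-7}$. The probability of a failure is thus at most $2K^{-3}$.

\paragraph{Experiment 4.} Experiment 3 can be carried out by attaching to each label a depth and a noise in place of a vector. A label added under (a) has depth $0$ and noise $0$. A move from depth $d$ and noise $\tilde z$ produces depth $d+1$ and the noise given by \eqref{eq:move}. By \eqref{eq:depth}, $y'$ has mean $m_{d+1}(\bar\theta)+\tilde z_1$, and $\bar\theta$ enters nowhere else. Experiment 4 uses the mean $m_{d+1}(\theta)+\tilde z_1$ instead. This changes the law by at most $K^4(L+1)\Delta\le K^{-3}$.

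\medskip
At the $i$-th tick we have $d+1\le i$. Experiment 4 is therefore a coin algorithm that makes one toss per move and whose rules do not depend on $\theta$. Let $\tilde W$ be its number of tosses and $\tilde Z$ its output. The total distance between Experiments 1 and 4 is at most $5K^{-3}$. Each call leads to a toss with conditional probability at most $1/t$, and there are at most $Kt$ calls. Hence
\[
E_\theta(\tilde W)\le\frac{nt+5K^{-3}Kt}t\le n+\gamma^2,\qquad E_\theta(\tilde Z^2)\le V+\frac5K\le V+\gamma^2.
\]
Moreover, by \eqref{eq:alpha} and \eqref{eq:trunc},
\[
|E_\theta(\tilde Z)-m_\infty(\theta)|\le2M^{-3/2}+10K^{-2}+(L+1)\Delta\le1/M.
\]
Lemma~\ref{le:coin} now gives \eqref{eq:goal}.

Let $V^*:=\max_{g\in\mathcal G}\var(Z)$. As $|m_\infty|\le2\gamma$, we have $V\le V^*/\alpha^2+4\gamma^2$. Since $n\gamma^2\le\kappa^{-2}$, \eqref{eq:goal} implies that
\[
\frac{nV^*}{\alpha^2}\ge\frac{1-\delta(\kappa)}{1+\kappa^{-2}}(2L+1)^2-\frac5{\kappa^2}\ge(1-\eta)(2L+1)^2
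\]
when $\kappa$ is large enough in terms of $\eta$. Finally, $t\alpha^2\ge(1-\eta)^2v$ by \eqref{eq:alpha}. This proves (ii).\qed

\section{Proof of Theorem~\ref{th:imp}}
For $l\ge1$, apply Theorem~\ref{th:lower} with $\eta=1/2$, $t=1$, $n=2^{l+1}$ and $L$ sufficiently large. This yields a triple $(F_l,x_l^0,f_l)$ and a finite set $\mathcal G_l$ with two properties:
\begin{enumerate}
\item[(a)] For each map in $\mathcal G_l$, any two rows of the kernel are within distance $2^{-l-1}$.
\item[(b)] No algorithm is unbiased with $E(W)\le2^l$ and $\var(Z)\le8^l$ throughout $\mathcal G_l$.
\end{enumerate}
Let $F:=\prod_lF_l$, $X_0:=(x^0_l)_{l\ge1}$ and $f(x):=\sum_l2^{-l}f_l(x_l)$. Fix a Borel map $u\mapsto(u_l)_{l\ge1}$ that turns a uniform variable on $[0,1)$ into independent uniform variables on $[0,1)$. For $\omega=(g_l)_{l\ge1}$ in the compact metrizable space $\Omega:=\prod_l\mathcal G_l$, let
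\[
g_\omega(x,u):=(g_l(x_l,u_l))_{l\ge1}.
\]
By (a), $g_\omega$ satisfies Assumption 1 with $t=1$. Its stationary mean is $\sum_l2^{-l}\mu_l$, where $\mu_l$ is the stationary mean of $f_l$ under $g_l$.

Suppose that some algorithm has the three stated properties for every $g_\omega$. The function $\omega\mapsto E(W)+E(Z^2)$ is Borel and finite. By Baire's theorem, there is an integer $J$ such that the set $\Omega_J$ where this function is at most $J$ is not meagre. A non-meagre Borel set is comeagre in some nonempty open set \citep[Section 8]{Kec}. Hence $\Omega_J$ is comeagre in a cylinder $C$ that fixes the first $l_0$ coordinates.

Choose $l>l_0$ with $2^l\ge J$. Write $C=\mathcal G_l\times C'$, where $C'$ is a cylinder in the product of the other factors. For each $g_l\in\mathcal G_l$, the slice $\{g_l\}\times C'$ is open, so the set of $\omega'\in C'$ with $(g_l,\omega')\in\Omega_J$ is comeagre in $C'$. Since $\mathcal G_l$ is finite, some $\omega'$ belongs to all these sets.

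Fix this $\omega'$. Given access to $g_l\in\mathcal G_l$, run the algorithm on $g_{(g_l,\omega')}$, answering each of its calls with one call to $g_l$. Output $2^l(Z-\sum_{j\ne l}2^{-j}\mu_j)$. Throughout $\mathcal G_l$, this is an unbiased estimator of $\mu_l$ with expected running time at most $J\le2^l$ and variance at most $4^lJ\le8^l$. This contradicts (b).\qed

\section{Proof of Theorem~\ref{th:main}}
Theorem~\ref{th:lower} shows that, if $N\ge t\exp^{(L)}(n^A)$, then
\begin{equation}\label{eq:Rlower}
\mathcal R(N,t,n)\ge\frac{(1-\eta)^3(2L+1)^2}{1+\eta+\eta^{-2}n^{-1/2}}.
\end{equation}

We first prove (i). Fix $\eta$. Since $\ln n\ll\ln^{(L+1)}N$, for large $n$ we have
\[
N\ge\exp^{(L)}(n^{2A})\ge\big(\exp^{(L)}(n^A)\big)^2.
\]
The second inequality follows by induction from $\exp(x^2)\ge(\exp x)^2$ for $x\ge2$. As $t\le\sqrt N$, \eqref{eq:Rlower} applies. Letting $n\to\infty$ and then $\eta\to0$ gives $\liminf\mathcal R\ge(2L+1)^2$.

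For the upper bound, fix $r$, and take $q=1$ and $b=\lfloor(n-1)/((2L+1)r)\rfloor$ in Theorem~\ref{th:upper}. Then $\hat T\le nt$ and $n/k\to2L+1$. Since $\ln^{(L+1)}N\ll n$, condition \eqref{eq:cond} holds for large $n$, and so does the inequality $15000/k\le1/\sqrt n$. By \eqref{eq:var}, $\limsup\mathcal R\le(2L+1)^2r/(r-1)$. Letting $r\to\infty$ proves (i).

We now prove (ii), assuming that $n$ and $\ell$ exceed a large absolute constant. Take $r=2$, $L=\ell+1$, $q=1/L$ and $b=\lfloor(n-1)/6\rfloor$ in Theorem~\ref{th:upper}. Then $\hat T\le nt$ and $n\le4k$. We have $e^{b/22}\ge n>\exp^{(\log^*n-1)}(1)$, and so
\[
\exp^{(L+1)}(b/22)\ge\exp^{(\log^*N)}(1)\ge N.
\]
Thus \eqref{eq:cond} holds, and \eqref{eq:var} gives $\mathcal R=O(\ell^2)$.

For the lower bound, take $\eta=1/2$ and $L=\ell-3$. Since $n^A\le e^n\le\exp^{(\log^*n+1)}(1)$,
\[
\exp^{(L)}(n^A)\le\exp^{(\log^*N-2)}(1)<\ln N\le\sqrt N\le N/t.
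\]
Hence \eqref{eq:Rlower} applies, and its right-hand side is at least a constant multiple of $\ell^2$.\qed

\end{document}
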